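\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iN}{\mathcal{N}}
\newcommand{\iP}{\mathcal{P}}
\newcommand{\iQ}{\mathcal{Q}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\restriction}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\nor}{\operatorname{nor}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\CC}{\textup{(C)}}
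\newcommand{\ran}{\mathrm{random}}
\newcommand{\hit}{\mathrm{hit}}

\numberwithin{equation}{section}

\begin{document}

\title[Measurability in different dimensions]{Measurability with respect to Hausdorff measures of different dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Is a set that is measurable for $s$-dimensional Hausdorff measure also measurable for $t$-dimensional Hausdorff measure when $s<t$? Under the Continuum Hypothesis it need not be. We prove that consistently it is, in every metric space and for all $0<s<t$. In particular, $ZFC$ does not decide whether every $\mathcal{H}^1$-measurable subset of the plane is Lebesgue measurable.

M. Elekes asked whether there can be a planar set that is null on all vertical lines and conull on all horizontal lines, while no such set is $\mathcal{H}^d$-measurable. He also asked whether consistently some subset of $\mathbb{R}^n$ has no $\mathcal{H}^d$-measurable envelope when $\lfloor n/2\rfloor<d<n$. Our model answers both questions affirmatively, for all values of the parameters at once.

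A. Ros{\l}anowski and S. Shelah showed that consistently a function $F$ of two variables is measurable whenever $F(x,g(x))$ is measurable for every measurable $g$. In our model it is enough to test infinitely differentiable functions $g$.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{gauge} we mean a continuous non-decreasing function $h\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It is \emph{doubling} if there is a constant $c_h$ with $h(10r)\le c_h h(r)$ for all $r$.

\begin{definition}
For a gauge $h$ and a subset $A$ of a metric space $X$ put
\[
\iH^h_\delta(A)=\inf\Big\{\sum_{i\in\om}h(\diam A_i): A\subset\bigcup_{i\in\om}A_i,\ \diam A_i\le\delta\Big\},\qquad
\iH^h(A)=\sup_{\delta>0}\iH^h_\delta(A).
\]
When $h(r)=r^s$ we write $\iH^s$. The set $A$ is \emph{$\iH^h$-measurable} if
$\iH^h(E)=\iH^h(E\cap A)+\iH^h(E\setminus A)$ for every $E\subset X$.
\end{definition}

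\begin{remark}
Only test sets $E$ of finite measure matter. The number $\iH^h(A)$ does not depend on the ambient space, Borel sets are measurable, and each set lies in a Borel set of the same measure. In $\RR^n$ the $\iH^n$-measurable sets are the Lebesgue measurable ones. We refer to \cite{Ro} and \cite{Mt} for these facts.
\end{remark}

If $s<t$ then every $\iH^s$-null set is $\iH^t$-null. Our main problem is whether the $\sigma$-algebras of measurable sets increase in the same way.

\begin{question}\label{q:main}
Let $0<s<t$. Is every $\iH^s$-measurable set $\iH^t$-measurable?
\end{question}

One half of the answer is folklore.

\begin{claim}\label{c:CH}
Assume the Continuum Hypothesis and let $0<s<t\le n$. Then some $\iH^s$-measurable subset of $\RR^n$ is not $\iH^t$-measurable.
\end{claim}

\begin{proof}
Fix a compact $K\subset\RR^n$ with $0<\iH^t(K)<\infty$. The usual recursion of length $\om_1$ gives an uncountable $A\subset K$ that meets each $\iH^t$-null set in a countable set. Such an $A$ is not $\iH^t$-null and contains no uncountable Borel set, so it is not $\iH^t$-measurable. It meets each set of finite $\iH^s$-measure in a countable set, so it is $\iH^s$-measurable.
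\end{proof}

Corollary \ref{c:main} shows that a positive answer is also consistent, simultaneously for all metric spaces and all $s<t$. In fact, in our model an $\iH^h$-measurable subset of a separable metric space, with $h$ doubling, is measurable for every finite Borel measure that vanishes on the $\iH^h$-null sets. We have not seen Question \ref{q:main} in print, but it lies behind the following two questions of M. Elekes.

\begin{definition}
A \emph{Sierpi\'nski set in the sense of measure} is a set $S\subset\RR^2$ all of whose vertical sections are Lebesgue null and all of whose horizontal sections are conull.
\end{definition}

Elekes \cite{El} proved that under the Continuum Hypothesis, or just $\operatorname{add}(\iN)=\mathfrak c$, such a set can be chosen $\iH^d$-measurable for any given $0<d<2$. Here $\iN$ is the Lebesgue null ideal. He also observed that consistently it cannot, for the reason that consistently there are no such sets at all. This led him to ask the following.

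\begin{question}[{\cite[Question 2.4]{El}}]\label{q:S}
Let $0<d<2$. Is it consistent that Sierpi\'nski sets in the sense of measure exist, but none of them is $\iH^d$-measurable?
\end{question}

Corollary \ref{c:S} gives an affirmative answer.

\begin{definition}
An \emph{$\iH^d$-measurable envelope} of $A\subset\RR^n$ is an $\iH^d$-measurable set $E\supset A$ with the following property: if $A\subset B\subset E$ and $B$ is $\iH^d$-measurable, then all subsets of $E\setminus B$ are $\iH^d$-measurable.
\end{definition}

It is shown in \cite{El} that every set has an envelope if $\operatorname{add}(\iN)=\mathfrak c$, and, by an argument of D. H. Fremlin, that this consistently fails for $0<d\le\lfloor n/2\rfloor$. That argument needs room for a product of two $d$-dimensional sets. See also \cite{DP} for related results on semilocalizability.

\begin{question}[{\cite[Question 1.6]{El}}]\label{q:E}
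Let $n\ge1$ and $\lfloor n/2\rfloor<d<n$. Is it consistent that some subset of $\RR^n$ has no $\iH^d$-measurable envelope?
\end{question}

This is answered affirmatively in Corollary \ref{c:E}.

\bigskip

The closest earlier result is the theorem of A. Ros{\l}anowski and S. Shelah \cite{RS2} that consistently $F\colon\RR^2\to\RR$ is measurable whenever $x\mapsto F(x,g(x))$ is measurable for all measurable $g$; see also \cite{BM}. Theorem \ref{t:smooth} replaces measurable functions $g$ by $C^\infty$ ones.

We use the general plan of \cite{RS2}: two sets of full outer measure are reflected to an intermediate model of a countable support iteration, and a new measure is added for which both still have full outer measure. For Question \ref{q:main}, however, we must start from an arbitrary Frostman measure and arrive at a Frostman measure carried by a set of finite Hausdorff measure. To do this we isolate a principle \CC\ about trees of measures. Its geometric consequences are derived in Section \ref{s:geo}, using J. D. Howroyd's idea \cite{Ho} of looking at extreme Frostman measures. Its consistency is proved in Section \ref{s:model} by a tree forcing whose norm is defined from the moments of a random measure.

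\section{Measurability in different dimensions}\label{s:geo}

Apart from Hausdorff and Lebesgue measures, a \emph{measure} is a finite Borel measure. A set is \emph{$\mu$-measurable} if it belongs to the completion of $\mu$, and \emph{$\mu$-thick} if it meets every Borel set of positive $\mu$-measure. We write $\mu^k$ for the $k$-fold product measure, and $\lambda$ for the coin-tossing measure on $2^\om$. For probability measures let $\|\mu-\nu\|=\sup_B|\mu(B)-\nu(B)|$, where $B$ runs over the Borel sets. This is half the $L^1$-distance of the densities with respect to any dominating measure.

Define $k_0=\eta_0=1$ and
\[
k_{j+1}=2k_j+1,\qquad \eta_{j+1}=\tfrac16\,4^{-j-2}\eta_j^2 .
\]

\begin{definition}
Let $\mu$ and $\rho_v$ $(v\in S)$ be probability measures on a compact metric space, where $S$ is finite. The family $(\rho_v)_{v\in S}$, or simply $S$, is a \emph{$j$-sampler for $\mu$} if there is a probability vector $\pi$ on $S$ with
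\[
\Big\|\sum_{v\in S}\pi(v)\rho_v^{k_j}-\mu^{k_j}\Big\|\le\eta_j .
\]
\end{definition}

Thus, if $v$ is chosen at random, then $k_j$ independent samples from $\rho_v$ look like independent samples from $\mu$. A sampler is non-empty, and remains a $j$-sampler when further members are added. Passing to marginals shows that a $(j+1)$-sampler is a $j$-sampler.

A \emph{tree} is a non-empty subset of $\om^{<\om}$ containing the initial segments of its elements. The length of a node $u$ is $|u|$, its set of immediate successors in $T$ is $\suc_T(u)$, and $T(n)$ is the set of nodes of length $n$.

\begin{definition}
A \emph{cascade} on a compact metric space $K$ is a family $(\mu_u)_{u\in T}$ of probability measures on $K$, indexed by a finitely branching tree, such that
\begin{enumerate}[(1)]
\item for each $u\in T$ the family $(\mu_v)_{v\in\suc_T(u)}$ is a $2|u|$-sampler for $\mu_u$,
\item for each infinite branch $b$ of $T$ the measures $\mu_{b\rest n}$ converge weakly.
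\end{enumerate}
The limit in (2) is denoted by $\mu_b$. Let \CC\ be the following statement.
\begin{quote}
If $(\mu_u)_{u\in T}$ is a cascade and the sets $A_0,A_1$ are $\mu_u$-thick for every $u\in T$, then both are $\mu_b$-thick for some branch $b$.
\end{quote}
\end{definition}

Fix a doubling gauge $h$. Balls $B(x,r)$ are open. A probability measure $\rho$ on $K$ is \emph{$c$-Frostman} if $\rho(B(x,r))\le ch(r)$ for all $x\in K$ and $r>0$. Such a measure gives a set $E$ outer measure at most $ch(\diam E)$. Hence it has no atoms and vanishes on the $\iH^h$-null sets.

\begin{lemma}\label{l:step}
Let $K$ be a zero-dimensional compact metric space, $\iP$ a finite clopen partition of $K$, $1\le c<c'$, $\eps>0$ and $j\in\om$. Every $c$-Frostman measure $\sigma$ on $K$ has a $j$-sampler each of whose members $\rho$ satisfies the following:
\begin{enumerate}[(a)]
\item $\rho\ll\sigma$, and $\rho(P)=\sigma(P)$ for all $P\in\iP$,
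\item $\rho$ is $c'$-Frostman,
\item there is a clopen set $W$ with $\rho(K\setminus W)\le\eps$ and $\iH^h_\eps(W)\le2c_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=k_j$ and $\theta=\eta_j/(2k^2)$. As $\sigma$ has no atoms, there is a finite clopen partition $\iQ$ of $K$ into sets of measure at most $\theta$. Choose $0<r_0\le\eps/10$ so that each ball of radius at most $r_0$ lies in a member of $\iQ$. Next choose $\gamma>0$ with $ch(r+\gamma)\le c'h(r)$ for $r_0\le r\le\diam K$. Let $\iP'$ be a finite clopen partition into sets of diameter less than $\gamma$ that refines $\iP$ and $\iQ$.

Let $F$ be the set of probability measures $\rho$ on $K$ such that
\[
\rho(P)=\sigma(P)\quad(P\in\iP'),\qquad \rho(B(x,r))\le ch(r)\quad(x\in K,\ r\le r_0).
\]
Then $F$ is convex, weakly compact and metrizable, and $\sigma\in F$. Every $\rho\in F$ is $c'$-Frostman. Indeed, for $r_0\le r\le\diam K$ the members of $\iP'$ meeting $B(x,r)$ lie in $B(x,r+\gamma)$, so $\rho(B(x,r))\le\sigma(B(x,r+\gamma))\le c'h(r)$. Balls of larger radius equal $K$, where $\rho$ and $\sigma$ agree.

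Call a clopen set $W$ \emph{small} if $\iH^h_\eps(W\cap Q)\le2c_h\sigma(Q)$ for all $Q\in\iQ$, and let
\[
F_W=\{\rho\in F:\rho(Q\setminus W)\le\eps\sigma(Q)\text{ for all }Q\in\iQ\}.
\]
This set is closed and convex. We claim that each extreme point $\rho$ of $F$ belongs to $F_W$ for some small $W$.

Say that $B(x,r)$ is \emph{heavy} if $r\le r_0$ and $\rho(B(x,r))>ch(r)/2$, and let $O$ be the union of the heavy balls. Suppose that $\rho(P\setminus O)>0$ for some $P\in\iP'$. Split $P\setminus O$ into Borel sets $R_0,R_1$ of equal $\rho$-measure. The two measures $\rho\pm(\rho\rest R_0-\rho\rest R_1)$ are at most $2\rho$, and they agree with $\rho$ on the heavy balls and on the members of $\iP'$. Therefore both lie in $F$, which contradicts extremality. Thus $\rho(O)=1$.

For $Q\in\iQ$ the set $O\cap Q$ is the union of the heavy balls contained in $Q$. By the $5r$-covering theorem there are disjoint ones $B(x_i,r_i)$ among them with $O\cap Q\subset\bigcup_iB(x_i,5r_i)$. Hence
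\[
\iH^h_\eps(O\cap Q)\le\sum_ih(10r_i)\le\frac{2c_h}{c}\sum_i\rho(B(x_i,r_i))\le2c_h\sigma(Q).
\]
So all clopen subsets of $O$ are small, and a large enough one proves the claim.

By Choquet's theorem $\sigma$ is the barycentre of a probability measure on the set of extreme points of $F$. This set is covered by the countably many $F_W$ with $W$ small. Make the cover disjoint and take the barycentre of each piece of positive measure. We obtain a countable convex combination $\sigma=\sum_ia_i\sigma_i$ with $a_i>0$, $\sigma_i\in F_{W_i}$ and $W_i$ small. In particular $\sigma_i\ll\sigma$. Choose a finite set $I$ of indices of total weight at least $1-\theta$, normalize its weights to a probability vector $(a_i')_{i\in I}$, and put $\sigma'=\sum_{i\in I}a_i'\sigma_i$. Then $\sigma'\in F$ and $\|\sigma-\sigma'\|\le\theta$.

For $v\in I^{\iQ}$ let
\[
\rho_v=\sum_{Q\in\iQ}\sigma_{v(Q)}\rest Q,\qquad \pi(v)=\prod_{Q\in\iQ}a'_{v(Q)}.
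\]
Each constraint defining $F$ concerns a subset of a single $Q$, so $\rho_v\in F$. This gives (a) and (b), and $\bigcup_Q(W_{v(Q)}\cap Q)$ witnesses (c).

If $Q_1,\dots,Q_k\in\iQ$ are distinct, then by independence $\sum_v\pi(v)\rho_v^k$ and $(\sigma')^k$ have the same restriction to $Q_1\times\dots\times Q_k$. The union of these boxes has $(\sigma')^k$-measure at least $1-k^2\theta$. Consequently
\[
\Big\|\sum_v\pi(v)\rho_v^k-\sigma^k\Big\|\le k^2\theta+\|(\sigma')^k-\sigma^k\|\le k^2\theta+k\theta\le\eta_j.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:finite}
Assume \CC. Let $\mu$ be a $1$-Frostman measure on a zero-dimensional compact metric space $K$, and let $A_0,A_1\subset K$ be $\mu$-thick. Then there are a $2$-Frostman measure $\nu$ on $K$ and a Borel set $Z\subset K$ such that $\nu(Z)=1$, $\iH^h(Z)<\infty$, and $A_0,A_1$ are $\nu$-thick.
\end{lemma}

\begin{proof}
Let $c_n=2-2^{-n}$. We construct a tree together with $c_{|u|}$-Frostman measures $\mu_u$ and finite clopen partitions $\iP_u$, starting from $\mu_\emptyset=\mu$ and $\iP_\emptyset=\{K\}$. Given $u$ of length $n$, apply Lemma \ref{l:step} to $\mu_u$ and $\iP_u$ with the constants $c_n<c_{n+1}$, $\eps=2^{-n}$ and $j=2n$. Index the resulting sampler by the successors $v$ of $u$, and let $W_v$ be given by (c). Let $\iP_v$ refine $\iP_u$ and $\{W_v,K\setminus W_v\}$ and consist of sets of diameter at most $2^{-n}$.

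Along a branch $b$ the measure of a member of $\iP_{b\rest n}$ does not change from step $n$ on. Hence the measures converge weakly, and we have built a cascade. Since $\mu_u\ll\mu$ for all $u$, \CC\ provides a branch $b$ for which $A_0,A_1$ are thick for $\nu=\mu_b$.

As balls are open, $\nu$ is $2$-Frostman. Moreover, $\nu(K\setminus W_{b\rest(n+1)})\le2^{-n}$, so the increasing union
\[
Z=\bigcup_m\bigcap_{n\ge m}W_{b\rest(n+1)}
\]
has $\nu$-measure $1$. By (c) each of the intersections has $\iH^h$-measure at most $2c_h$, and hence so does $Z$.
\end{proof}

\begin{theorem}\label{t:ac}
Assume \CC. Let $X$ be a separable metric space, $h$ a doubling gauge, and $\mu$ a measure on $X$ vanishing on the $\iH^h$-null Borel sets. Then every $\iH^h$-measurable subset of $X$ is $\mu$-measurable.
\end{theorem}

\begin{proof}
Let $\hat X$ be the completion of $X$ and $\hat\mu(B)=\mu(B\cap X)$ for Borel $B\subset\hat X$. For $m\ge1$ consider the closed set
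\[
X_m=\{x\in\hat X:\hat\mu(B(x,r))\le mh(r)\text{ for all }r>0\}.
\]
Each point outside $X_m$ is the centre of a ball with $h(r)<\hat\mu(B(x,r))/m$, and the radii of such balls tend to $0$ uniformly as $m\to\infty$. So for every $\delta>0$ and all large $m$ the $5r$-covering theorem gives $\iH^h_\delta(\hat X\setminus X_m)\le c_h\mu(X)/m$. Thus $\hat X\setminus\bigcup_mX_m$ is $\iH^h$-null, and therefore $\hat\mu$-null.

Suppose that $A_0\subset X$ is $\iH^h$-measurable but not $\mu$-measurable, and let $A_1=X\setminus A_0$. Let $B_i\supset A_i$ be Borel subsets of $\hat X$ of least possible $\hat\mu$-measure. Since $X\setminus B_1\subset A_0\subset B_0$, we have $\hat\mu(B_0\cap B_1)>0$. Choose $m$ and a compact set $K\subset B_0\cap B_1\cap X_m$ of positive measure. We can take $K$ zero-dimensional, by first discarding the boundaries of a countable base of open sets with $\hat\mu$-null boundaries.

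Multiplying $h$ by a constant, we may assume that the normalized restriction of $\hat\mu$ to $K$ is $1$-Frostman. Both sets $A_i\cap K$ are thick for it, by the minimality of the $B_i$. Let $\nu$ and $Z$ be given by Lemma \ref{l:finite}.

Pick Borel sets $Z_i\subset\hat X$ with $Z\cap A_i\subset Z_i\subset Z$ and $\iH^h(Z_i)=\iH^h(Z\cap A_i)$. The measurability of $A_0$ yields
\[
\iH^h(Z_0)+\iH^h(Z_1)=\iH^h(Z\cap X)\le\iH^h(Z_0\cup Z_1)<\infty.
\]
Hence $\iH^h(Z_0\cap Z_1)=0$, and so $\nu(Z_0\cap Z_1)=0$. But $Z\setminus Z_i$ misses the $\nu$-thick set $A_i\cap K$, so $\nu(Z_0)=\nu(Z_1)=1$, a contradiction.
\end{proof}

\begin{corollary}\label{c:st}
Assume \CC\ and let $0<s<t$. In every metric space, every $\iH^s$-measurable set is $\iH^t$-measurable.
\end{corollary}

\begin{proof}
Let $A$ be $\iH^s$-measurable and $\iH^t(E)<\infty$. Then $E$ is a separable metric space in which $A\cap E$ is $\iH^s$-measurable. Apply Theorem \ref{t:ac} to the restriction of $\iH^t$ to the Borel sets of $E$. We see that $A\cap E$ differs from a Borel subset of $E$ by an $\iH^t$-null set. Hence $\iH^t(E)=\iH^t(E\cap A)+\iH^t(E\setminus A)$.
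\end{proof}

\section{The model, and the answers to Elekes's questions}\label{s:model}

We begin by showing that samplers survive two kinds of thinning.

\begin{lemma}\label{l:cond}
Let $\pi$ be a probability vector on $S$ with $\|\sum_{v}\pi(v)\rho_v^{2k}-\mu^{2k}\|\le\eta$. If $S'\subset S$ and $\pi(S')\ge\delta>0$, then
\[
\Big\|\sum_{v\in S'}\frac{\pi(v)}{\pi(S')}\rho_v^k-\mu^k\Big\|\le\sqrt{3\eta/\delta}.
\]
\end{lemma}

\begin{proof}
Fix a Borel set $B$ of $k$-tuples, and put $a=\mu^k(B)$ and $\xi(v)=\rho_v^k(B)$. With expectations taken with respect to $\pi$, the hypothesis gives $|\mathbf E\xi-a|\le\eta$ and, when applied to $B\times B$, also $|\mathbf E\xi^2-a^2|\le\eta$. Thus
\[
\mathbf E(\xi-a)^2=(\mathbf E\xi^2-a^2)-2a(\mathbf E\xi-a)\le3\eta.
\]
The conditional expectation of $(\xi-a)^2$ given $S'$ is therefore at most $3\eta/\delta$. Now apply the Cauchy--Schwarz inequality.
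\end{proof}

\begin{lemma}\label{l:thin}
Let $(\rho_v)_{v\in S}$ be a $(j+1)$-sampler for $\mu$.
\begin{enumerate}[(1)]
\item If $S=S_0\cup S_1$, then $S_0$ or $S_1$ is a $j$-sampler for $\mu$.
\item If $E_v$ are Borel sets with $\rho_v(E_v)\ge a$ for all $v\in S$, then the Borel set
\[
E=\big\{y:\{v\in S:y\in E_v\}\text{ is a $j$-sampler for }\mu\big\}
\]
satisfies $\mu(E)\ge a-2^{-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ witness the hypothesis. Write $k=k_j$, $\eta=\eta_{j+1}$ and $\delta=2^{-j-2}$, so that $\sqrt{6\eta}=\delta\eta_j$. Part (1) follows from Lemma \ref{l:cond}, since $\pi(S_i)\ge1/2$ for some $i$.

For (2) let $\sigma=\sum_v\pi(v)\rho_v$, so $\|\sigma-\mu\|\le\eta$. Let $y\mapsto\pi_y(v)$ be the density of $\pi(v)\rho_v$ with respect to $\sigma$, chosen so that each $\pi_y$ is a probability vector. Put
\[
e(y)=\Big\|\sum_v\pi_y(v)\rho_v^{2k}-\mu^{2k}\Big\|,\qquad w(y)=\pi_y(\{v:y\in E_v\}).
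\]
Writing the distances as $L^1$-distances and using Fubini's theorem, we get
\[
\int e\,d\sigma=\Big\|\sum_v\pi(v)\rho_v^{2k+1}-\sigma\times\mu^{2k}\Big\|\le2\eta.
\]
Hence $e\le2\eta/\delta$ outside a set of $\sigma$-measure at most $\delta$. Also $0\le w\le1$ and $\int w\,d\sigma=\sum_v\pi(v)\rho_v(E_v)\ge a$, so $w\ge\delta$ on a set of $\sigma$-measure at least $a-\delta$.

If $y$ satisfies both inequalities, then Lemma \ref{l:cond}, applied to $\pi_y$ and $\{v:y\in E_v\}$, gives the bound $\sqrt{6\eta}/\delta=\eta_j$. So $y\in E$. Therefore $\mu(E)\ge a-2\delta-\eta\ge a-2^{-j}$.
\end{proof}

Now fix a cascade $\mathbf m=(\mu_u)_{u\in T}$ on $K$.

\begin{definition}
For $u\in T$ and $S\subset\suc_T(u)$ the \emph{norm} $\nor_u(S)$ is the largest $j$ with $0\le j\le|u|$ such that $(\mu_v)_{v\in S}$ is a $(|u|+j)$-sampler for $\mu_u$. It is $-1$ if there is no such $j$. For a subtree $p\subset T$ and $u\in p$ write $\nor(p,u)=\nor_u(\suc_p(u))$.

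The forcing notion $\PP=\PP_{\mathbf m}$ consists of the subtrees $p\subset T$ without terminal nodes such that $\{u\in p:\nor(p,u)\le L\}$ is finite for every $L\in\om$. Smaller trees are stronger.
\end{definition}

\begin{remark}
The general theory of forcing with normed trees is developed in \cite{RS1}. A norm that drops by at most one when a family is split in two, or is restricted to the members containing a given point, was used for Hausdorff measures by Elekes and Stepr\=ans \cite[Section 4]{ES}. Lemma \ref{l:thin} gives counterparts of these two properties. In the second one the sets $E_v$ are arbitrary, and the conclusion holds for a set of points of nearly the same measure.
\end{remark}

We have $\nor(T,u)=|u|$, so $T\in\PP$. If $u\in p\in\PP$, then the set $p[u]$ of nodes of $p$ comparable with $u$ is a condition. For each $n$ the conditions $p[u]$, $u\in p(n)$, form a maximal antichain below $p$. The generic filter determines a branch $\dot b$ of $T$, and $p[u]$ forces $u\subset\dot b$. The measure $\mu_{\dot b}$ exists by $\mathbf\Pi^1_1$-absoluteness.

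For $L\in\om$ let $\ell_L(p)$ be the least $n\ge L$ such that $\nor(p,u)>L$ for all $u\in p$ with $|u|\ge n$. Write $q\le_Lp$ if $q\le p$ and, for $n=\ell_L(p)$, we have $q(n)=p(n)$ and $\nor(q,u)\ge L$ whenever $u\in q$ and $|u|\ge n$. In this case $\ell_L(q)\ge\ell_L(p)$, and it follows that $\le_L$ is transitive.

Suppose that $p_{i+1}\le_{L+i}p_i$ for all $i$. The numbers $n_i=\ell_{L+i}(p_i)$ are non-decreasing and tend to infinity, and $q=\bigcap_ip_i$ agrees with $p_i$ up to level $n_i$. Moreover, $\nor(q,u)\ge L+i$ if $n_i\le|u|<n_{i+1}$. Hence $q\in\PP$ and $q\le_Lp_0$. We refer to this construction as \emph{fusion}.

A condition $q$ is an \emph{$L$-cone at $u$} if $u\in q=q[u]$ and $\nor(q,v)\ge L$ for all $v\in q$ with $v\supseteq u$. If $n\ge\ell_L(p)$ and $q_u\le p$ is an $L$-cone at $u$ for each $u\in p(n)$, then $\bigcup_uq_u\le_Lp$.

Finally, $q$ \emph{settles} a dense open set $D$ if there is an $m$ such that $q[u]\in D$ for all $u\in q(m)$. This remains true if $m$ is increased or $q$ is strengthened.

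\begin{lemma}\label{l:dense}
For every $p\in\PP$, $L\in\om$ and countable family of dense open sets, some $q\le_Lp$ settles all members of the family.
\end{lemma}

\begin{proof}
By fusion we may consider a single set $D$. Call $u\in p$ with $|u|\ge\ell_L(p)$ \emph{good} if some $L$-cone at $u$ below $p$ settles $D$, and \emph{bad} otherwise. It is enough to show that there are no bad nodes.

If the good successors of $u$ form a set of norm at least $L$, then the union of their cones shows that $u$ is good. So if $u$ is bad, then by Lemma \ref{l:thin}(1) its bad successors form a set of norm at least $\nor(p,u)-1$. A bad node $u$ thus yields a condition $r\le p[u]$ in which all nodes extending $u$ are bad. Take $r'\le r$ in $D$ and $v\in r'$ with $|v|\ge\max(|u|,\ell_L(r'))$. Then $r'[v]$ shows that $v$ is good, a contradiction.
\end{proof}

In what follows $N$ denotes a countable elementary submodel of $H(\chi)$, with $\chi$ large and regular, containing the forcing notion in question. If $\PP\in N$, then by elementarity we may assume that $\mathbf m\in N$.

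\begin{lemma}\label{l:proper}
For every $p\in\PP\cap N$ there is a $q\le p$ such that
\begin{equation}\label{e:gen}
\begin{gathered}
\text{for each dense open $D\in N$ there is an $m$ such that}\\
\text{for each $u\in q(m)$ the tree $q[u]$ is contained in a member of $D\cap N$.}
\end{gathered}
\end{equation}
Such a $q$ is $N$-generic, so $\PP$ is proper.
\end{lemma}

\begin{proof}
List the dense open sets in $N$ as $D_0,D_1,\dots$ and let $p_0=p$. By Lemma \ref{l:dense} and elementarity there is $p_{i+1}\le_ip_i$ in $N$ that settles $D_i$. The fusion of these conditions satisfies \eqref{e:gen}, which implies that each $D_i\cap N$ is predense below it.
\end{proof}

The next lemma is the heart of the proof. Compare J. Pawlikowski's proof \cite{Pa} that Laver forcing preserves outer measure. Put $Y=K\times2^\om$ and $\nu_u=\mu_u\times\lambda$. Multiplying all measures by $\lambda$ does not change which families are samplers.

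\begin{lemma}\label{l:avoid}
Let $a,\eps>0$. Suppose that $p$ forces that $\dot B_0\subset\dot B_1\subset\cdots$ are Borel subsets of $Y$, each coded in the ground model, and that $\limsup_n\nu_{\dot b\rest n}(\dot B_i)<a$ for every $i$. Then there are $u_0\in T$ and a Borel set $E\subset Y$ with $\nu_{u_0}(E)\ge1-a-\eps$ such that for each $y\in E$ some $q\le p$ forces $y\notin\bigcup_i\dot B_i$.
\end{lemma}

\begin{proof}
For each $i$ consider the conditions $r$ for which there is a Borel set $B$ such that $r\Vdash\dot B_i=B$ and $\nu_u(B)<a$ for all sufficiently long $u\in r$. They form an open set. It is dense below $p$, since we can decide both $\dot B_i$ and the point from which $\nu_{\dot b\rest n}(\dot B_i)<a$. By Lemma \ref{l:dense} there are $p'\le p$, integers $n_0<n_1<\cdots$ and Borel sets $B_u$ such that
\[
p'[u]\Vdash\dot B_i=B_u\quad\text{and}\quad\nu_u(B_u)<a\qquad(u\in p'(n_i)).
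\]
The sets $B_u$ increase along branches. Fix $u_0\in p'$ with $|u_0|\ge\ell_0(p')$ and $2^{1-|u_0|}\le\eps$.

Let $n_i\ge|u_0|$. For $u\in p'$ with $u\supseteq u_0$ and $|u|\le n_i$ we define $E^i_u$ by downward recursion. If $|u|=n_i$, let $E^i_u=Y\setminus B_u$. Otherwise let
\[
E^i_u=\big\{y:\nor_u(\{v\in\suc_{p'}(u):y\in E^i_v\})\ge\nor(p',u)-1\big\}.
\]
Here $\nor(p',u)\ge1$, so Lemma \ref{l:thin}(2) applies with $j=|u|+\nor(p',u)-1\ge|u|$. By induction,
\[
\nu_u(E^i_u)\ge1-a-\sum_{|u|\le l<n_i}2^{-l}.
\]
Let $E$ be the set of points lying in $E^i_{u_0}$ for infinitely many $i$. Then $\nu_{u_0}(E)\ge1-a-\eps$.

Fix $y\in E$. Whenever $y\in E^i_{u_0}$, start from $u_0$ and repeatedly keep those successors $v$ for which $y\in E^i_v$. This gives a finite subtree $q_i$ of $p'[u_0]$. Its terminal nodes $u$ have length $n_i$ and satisfy $y\notin B_u$, while its other nodes $u\supseteq u_0$ satisfy $\nor(q_i,u)\ge\nor(p',u)-1$.

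Since $T$ is finitely branching, a subsequence of the $q_i$ converges level by level to a tree $q$. The inequality for the norms passes to $q$, so $q\in\PP$ and $q\le p'$. As the $B_u$ increase along branches, $y\notin B_u$ for every $i$ and every $u\in q(n_i)$. Hence $q$ is as required.
\end{proof}

\begin{lemma}\label{l:new}
\begin{enumerate}[(1)]
\item If $A\subset K$ is $\mu_u$-thick for all $u\in T$, then $\PP$ forces that $A$ is $\mu_{\dot b}$-thick.
\item If $p$ forces that $\dot U\subset2^\om$ is open and $\lambda(\dot U)<a$, then the set of those $z\in2^\om$ for which some $q\le p$ forces $z\notin\dot U$ has inner measure at least $1-a$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the extension, an open subset $\dot U$ of $K$ or of $2^\om$ is the union of an increasing sequence of closed sets $\dot C_i$, each coded in the ground model. Indeed, we can take finite unions of closures of basic open sets.

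(1) Otherwise there are $p$, $a<1$ and $\dot U$ such that $p$ forces that $\dot U\supset A$ is open and $\mu_{\dot b}(\dot U)<a$. By weak convergence $p$ forces $\limsup_n\mu_{\dot b\rest n}(\dot C_i)<a$. Apply Lemma \ref{l:avoid} to $\dot B_i=\dot C_i\times2^\om$ with $\eps<1-a$. By Fubini's theorem and the $\mu_{u_0}$-thickness of $A$, the set $E$ contains a pair $(x,z)$ with $x\in A$. Then some $q\le p$ forces $x\notin\dot U$, a contradiction.

(2) Apply Lemma \ref{l:avoid} to $\dot B_i=K\times\dot C_i$ with an arbitrary $\eps$, and project $E$ to $2^\om$.
\end{proof}

To iterate we need the following preservation theorem of Shelah. Let $C\subset\om^\om$ be closed, and let ${\sqsubseteq_0}\subset{\sqsubseteq_1}\subset\cdots$ be arithmetical relations between $C$ and $\om^\om$ such that all sets $\{f\in C:f\sqsubseteq_ng\}$ are closed. Say that $g$ \emph{covers} a set $M$ if for each $f\in C\cap M$ there is an $n$ with $f\sqsubseteq_ng$. Assume that every countable set is covered by some $g$.

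\begin{definition}\label{d:pres}
A proper forcing $\QQ$ \emph{preserves} $\sqsubseteq$ if the following holds for every $N$ and every $g$ covering $N$. Suppose that $N$ contains names $\dot f_i$ $(i<l)$ for elements of $C$, reals $f_i^*\in C$, and a decreasing sequence $(p_m)_{m\in\om}$ of conditions with $p_m\Vdash\dot f_i\rest m=f_i^*\rest m$. Suppose also that $f_i^*\sqsubseteq_{n_i}g$ for $i<l$. Then some $N$-generic $q\le p_0$ forces that $g$ covers $N[\dot G]$ and that $\dot f_i\sqsubseteq_{n_i}g$ for $i<l$.
\end{definition}

\begin{theorem}[{\cite[Theorem 6.1.13]{BJ}, \cite[Section 5]{Go}}]\label{t:pres}
A countable support iteration of proper forcings, each of which is forced to preserve $\sqsubseteq$, preserves $\sqsubseteq$.
\end{theorem}

We apply this to two relations, suppressing the coding by elements of $\om^\om$. The first is standard. Let $C^{\ran}$ be the set of sequences $f$ of clopen subsets of $2^\om$ with $\lambda(f(k))\le2^{-k}$. For $z\in2^\om$ let $f\sqsubseteq^{\ran}_nz$ mean that $z\notin f(k)$ for all $k\ge n$. Then $z$ covers $N$ exactly when it is random over $N$.

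\begin{lemma}\label{l:keep}
Suppose that $\QQ$ preserves $\sqsubseteq^{\ran}$, and let $\mu$ be a probability measure on a compact metric space. Then every $\mu$-thick set remains $\mu$-thick after forcing with $\QQ$.
\end{lemma}

\begin{proof}
This is well known, and we recall the argument. First let $\mu=\lambda$, and suppose that $p_0$ forces the thick set $A$ into an open set $\dot U$ of measure less than $1$. Write $\dot U$ as an increasing union of clopen sets $\dot W_k$ with $\lambda(\dot U\setminus\dot W_k)\le2^{-k}$, and let $\dot f(k)=\dot W_{k+1}\setminus\dot W_k$. We may assume that $p_0\Vdash\dot W_n=W$, where $\lambda(W)+2^{1-n}<1$.

Choose $(p_m)$ and $f^*$ for $\dot f$ as in Definition \ref{d:pres}, and an $N$ containing these objects. By thickness there is a $z\in A$, random over $N$, outside $W\cup\bigcup_{k\ge n}f^*(k)$. Then some $q\le p_0$ forces $z\notin\dot U$, a contradiction.

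In general $\mu$ is the image of $\lambda$ under a Borel map $\varphi$. If $A$ is $\mu$-thick, then $\varphi^{-1}(A)$ is $\lambda$-thick by Luzin's theorem. It remains so in the extension, where $\varphi$ still carries $\lambda$ to $\mu$. Hence $A$ remains $\mu$-thick.
\end{proof}

In the next proof, the passage from almost every real to every random real is an absoluteness argument of the kind used by J. Kellner and S. Shelah in \cite{KS}.

\begin{lemma}\label{l:random}
$\PP$ preserves $\sqsubseteq^{\ran}$.
\end{lemma}

\begin{proof}
Fix $N$, $\dot f_i$, $f_i^*$, $n_i$ $(i<l)$ and $(p_m)$ as in Definition \ref{d:pres}, and let
\[
U^*=\bigcup_{i<l}\bigcup_{k\ge n_i}f_i^*(k).
\]
For a name $\dot f$ for an element of $C^{\ran}$ put $R_{\dot f}=\{(r,k,W):r\Vdash\dot f(k)=W\}$. Call $z\in2^\om$ \emph{admissible} if there is a $q\le p_0$ that satisfies \eqref{e:gen} and the following condition:
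\begin{quote}
for each such name $\dot f\in N$ there is an $n$ such that $z\notin W$ whenever $(r,k,W)\in R_{\dot f}\cap N$, $k\ge n$, and $q[u]\subset r$ for some $u\in q$; moreover, for $\dot f_i$ the choice $n=n_i$ works.
\end{quote}
Applying \eqref{e:gen} to the sets of conditions deciding $\dot f(k)$, we see that such a $q$ forces $\dot f\sqsubseteq^{\ran}_nz$. So it suffices to prove that every $z\notin U^*$ that is random over $N$ is admissible.

First we show that almost every $z\notin U^*$ is admissible. Let $\eps>0$ and choose $m$ with $l2^{1-m}<\eps$. List the names in $N$ for elements of $C^{\ran}$ as $\dot g_0,\dot g_1,\dots$, and choose integers $m_j$ with $\sum_j2^{1-m_j}<\eps$. Then
\[
\dot U=\bigcup_{i<l}\bigcup_{k\ge m}\dot f_i(k)\ \cup\ \bigcup_j\bigcup_{k\ge m_j}\dot g_j(k)
\]
is forced to have measure less than $2\eps$. Let $p'\le p_m$ satisfy \eqref{e:gen}, and note that all stronger conditions satisfy it too. By Lemma \ref{l:new}(2), for all $z$ in a set of inner measure at least $1-2\eps$ some $q\le p'$ forces $z\notin\dot U$. If also $z\notin U^*$, then $q$ shows that $z$ is admissible, because $p_m$ forces $\dot f_i(k)=f_i^*(k)$ for $k<m$.

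Now let $\bar N$ be the transitive collapse of $N$. The collapse fixes $T$, the norm and the conditions in $N$. Therefore the family of all $D\cap N$, for dense open $D\in N$, and the family of all $R_{\dot f}\cap N$, for $\dot f\in N$, are elements of $\bar N$. Given enumerations of these two families in type $\om$, admissibility is a $\Sigma^1_1$ property of $z$, the enumerations and finitely many reals from $\bar N$. Its truth does not depend on the enumerations.

Let $\kappa$ be an infinite cardinal of $\bar N$ bounding the sizes of both families there. If $z$ is random over $\bar N$ and $H$ is $\mathrm{Coll}(\om,\kappa)$-generic over $\bar N[z]$, then $\bar N[z][H]$ contains such enumerations. By $\Sigma^1_1$-absoluteness it computes the admissibility of $z$ correctly. Hence $z$ is admissible if and only if $\bar N[z]$ satisfies that $\mathrm{Coll}(\om,\kappa)$ forces $z$ to be admissible.

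By the forcing theorem for random forcing there is a Borel set $B$ coded in $\bar N$ such that a real random over $\bar N$ is admissible if and only if it lies in $B$. By the first part of the proof $2^\om\setminus(U^*\cup B)$ is null. It is coded in $\bar N$, so it contains no real random over $\bar N$.
\end{proof}

The second relation serves to keep $\cov(\iN)$ small. The argument is akin to the majority vote used by N. Greenberg and J. S. Miller \cite{GM} to avoid random reals with bushy trees.

Call $F\subset[\om]^{k+2}$ \emph{$m$-dense} if every $m$-element subset of $\om$ contains a member of $F$. If $F$ and $F'$ are $m$-dense, then $F\cap F'$ is $m'$-dense for some $m'$. Indeed, by Ramsey's theorem every large enough finite set has an $m$-element subset homogeneous for membership in $F$. All $(k+2)$-element subsets of the latter must lie in $F$, and one of them lies in $F'$.

Let $C^{\hit}$ be the closed set of all sequences $f=(m_k,F_k)_{k\in\om}$ such that $F_k\subset[\om]^{k+2}$ is $m_k$-dense. For a sequence $g$ of finite subsets of $\om$ let $f\sqsubseteq^{\hit}_ng$ mean that $g(k)\in F_k$ for some $k\le n$. Any countable subset of $C^{\hit}$ is covered by some $g\in\prod_k[\om]^{k+2}$, since $g(k)$ can take care of its $k$th element.

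\begin{lemma}\label{l:hit}
$\PP$ preserves $\sqsubseteq^{\hit}$.
\end{lemma}

\begin{proof}
Let $g$ cover $N$. We claim that for all $p\in\PP\cap N$, $L\in\om$ and names $\dot f=(\dot m_k,\dot F_k)_k\in N$ for an element of $C^{\hit}$, there are $k$ and $q\le_Lp$ in $N$ with $q\Vdash g(k)\in\dot F_k$.

This suffices. Whether $f\sqsubseteq^{\hit}_ng$ holds depends on finitely many coordinates of $f$, so in Definition \ref{d:pres} some $p_m$ already forces $\dot f_i\sqsubseteq^{\hit}_{n_i}g$ for all $i<l$. Below $p_m$ we perform the fusion of Lemma \ref{l:proper}, using the claim at each step to deal with one more name from $N$.

To prove the claim, choose $p'\le_Lp$ in $N$ that settles the sets of conditions deciding $\dot m_k$ and those deciding $\dot F_k\cap[B]^{k+2}$, for all $k$ and all finite $B\subset\om$. Fix $k$. There is an $m$ such that $p'$ forces $\dot F_k$ to be $m$-dense. Let $R=\binom{m}{k+2}$ and $n=\ell_{L+R}(p')$. For $u\in p'(n)$ let $F^u$ be the set of all $a\in[\om]^{k+2}$ such that some $L$-cone at $u$ below $p'$ forces $a\in\dot F_k$.

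We check that $F^u$ is $m$-dense. Let $|B|=m$. For large $n'\ge n$ we can colour each $v\in p'(n')$ by an $a\in[B]^{k+2}$ with $p'[v]\Vdash a\in\dot F_k$. Now go down to level $n$. Give each node a colour such that its successors of that colour form a set of norm at least $L$. This is possible by applying Lemma \ref{l:thin}(1) at most $R-1$ times. Let $a$ be the colour of $u$. Starting from $u$, keep the successors of colour $a$ up to level $n'$, and keep everything in $p'$ above the nodes so reached. The result is an $L$-cone at $u$ forcing $a\in\dot F_k$.

It follows that $F_k'=\bigcap_{u\in p'(n)}F^u$ is $m_k'$-dense for some $m_k'$. The construction can be carried out in $N$ for all $k$ at once, so $g(k)\in F_k'$ for some $k$. The union of the corresponding cones is a condition $q\le_Lp'$ forcing $g(k)\in\dot F_k$. Since $g(k)$ is finite, such a $q$ exists in $N$.
\end{proof}

\begin{theorem}\label{t:model}
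If $ZFC$ is consistent, then so is $ZFC+\CC+\cov(\iN)=\om_1$.
\end{theorem}

\begin{proof}
Every compact metric space embeds in the Hilbert cube, so it suffices to consider cascades on the Hilbert cube. These are coded by reals, and being a code of a cascade is absolute.

Start with a model $V$ of the Continuum Hypothesis. Choose pairwise disjoint stationary sets $\Sigma_{\beta,\xi}\subset\om_2$, for $\beta<\om_2$ and $\xi<\om_1$, such that $\Sigma_{\beta,\xi}$ consists of ordinals of cofinality $\om_1$ above $\beta$. We define a countable support iteration of length $\om_2$, with intermediate models $V_\alpha$. Once stage $\beta$ has been reached, fix a name for an enumeration $(\mathbf m_{\beta,\xi})_{\xi<\om_1}$ of the cascades in $V_\beta$. At stage $\alpha\in\Sigma_{\beta,\xi}$ force with $\PP_{\mathbf m_{\beta,\xi}}$ as computed in $V_\alpha$. At the remaining stages use the trivial forcing.

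The iterands are proper and have size at most $\mathfrak c$, so the following standard facts apply; see \cite{BJ} and \cite{Go}. The iteration is proper and $\om_2$-c.c., and the Continuum Hypothesis holds in $V_\alpha$ for $\alpha<\om_2$. No real first appears at a limit stage of uncountable cofinality. The final model $V_{\om_2}$ is obtained from each $V_\alpha$ by a countable support iteration of forcings of the same kind. By Theorem \ref{t:pres} and Lemmas \ref{l:random} and \ref{l:hit}, all these iterations preserve both $\sqsubseteq^{\ran}$ and $\sqsubseteq^{\hit}$.

We verify \CC. Let $\mathbf m=(\mu_u)_{u\in T}$ and $A_0,A_1$ satisfy its hypothesis in $V_{\om_2}$. Then $\mathbf m=\mathbf m_{\beta,\xi}$ for some $\beta$ and $\xi$. There is a club in $\om_2$ whose elements $\alpha$ of cofinality $\om_1$ have the following properties for $i=0,1$:
\begin{enumerate}[(i)]
\item $A_i\cap V_\alpha\in V_\alpha$,
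\item $A_i\cap V_\alpha$ meets every compact set coded in $V_\alpha$ that has positive $\mu_u$-measure for some $u$.
\end{enumerate}
For (i), choose in $V$, for each $\gamma<\om_2$, $\om_1$ names enumerating the points in $V_\gamma$, and maximal antichains deciding their membership in $A_0$ and $A_1$. By the chain condition these antichains lie in a bounded part of the iteration. For (ii), only $\om_1$ compact sets are coded in $V_\gamma$, so witnesses for all of them appear by some stage below $\om_2$. Now take the ordinals closed under these two bounds.

The set $\Sigma_{\beta,\xi}$ remains stationary, so it contains such an $\alpha$. In $V_\alpha$ the sets $A_i\cap V_\alpha$ are $\mu_u$-thick for all $u$. Let $b$ be the branch added at stage $\alpha$. By Lemma \ref{l:new}(1) these sets are $\mu_b$-thick in $V_{\alpha+1}$, and by Lemma \ref{l:keep} they remain so in $V_{\om_2}$. Hence $A_0$ and $A_1$ are $\mu_b$-thick.

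It remains to compute $\cov(\iN)$. For $g\in\prod_k[\om]^{k+2}$ the set
\[
Z_g=\{x\in2^\om:x\text{ is constant on }g(k)\text{ for infinitely many }k\}
\]
is null by the Borel--Cantelli lemma. We show that the $\om_1$ sets $Z_g$ with $g\in V$ cover $2^\om$ in $V_{\om_2}$.

Given a condition $p$ of the iteration and a name $\dot x$ for an element of $2^\om$, take $N$ containing both, and $g\in\prod_k[\om]^{k+2}$ covering $N$ for $\sqsubseteq^{\hit}$. Some $q\le p$ forces that $g$ covers $N[\dot G]$. Work in an extension by a generic filter $G$ containing $q$, and fix $n$. Let $F_k$ consist of the $(k+2)$-element sets on which $x$ is constant, with $g(k)$ removed when $k<n$. Each $F_k$ is $(2k+6)$-dense, and the sequence $(F_k)_k$ lies in $N[G]$. So $x$ is constant on $g(k)$ for some $k\ge n$. As $n$ was arbitrary, $x\in Z_g$.
\end{proof}

Combining this with Corollary \ref{c:st} and Claim \ref{c:CH}, we obtain our main result.

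\begin{corollary}\label{c:main}
It is consistent that in every metric space and for all $0<s<t$, every $\iH^s$-measurable set is $\iH^t$-measurable. For subsets of $\RR^n$ and $0<s<t\le n$, Question \ref{q:main} is undecidable in $ZFC$.
\end{corollary}

\begin{corollary}\label{c:S}
In the model of Theorem \ref{t:model} there is a Sierpi\'nski set in the sense of measure, but no such set is $\iH^d$-measurable for any $0<d<2$. This answers Question \ref{q:S}.
\end{corollary}

\begin{proof}
Write $\RR$ as an increasing union of null sets $Z_\alpha$ $(\alpha<\om_1)$, and let $\alpha(x)$ be the least $\alpha$ with $x\in Z_\alpha$. Then $\{(x,y):\alpha(y)\le\alpha(x)\}$ is a Sierpi\'nski set in the sense of measure. By Fubini's theorem no such set is Lebesgue measurable, so by Corollary \ref{c:st} none is $\iH^d$-measurable.
\end{proof}

\begin{corollary}\label{c:E}
Assume \CC. For every $n\ge1$ and $0<d<n$ some subset of $\RR^n$ has no $\iH^d$-measurable envelope. This answers Question \ref{q:E}.
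\end{corollary}

\begin{proof}
Choose an integer $m>2$ with $n(m-2)\ge dm$, and divide binary expansions into blocks of $m$ digits. For $y\in2^\om$ let $K_y\subset[0,1]^n$ consist of the points for which, in every coordinate and for every $i$, the $i$th block starts with the digits $0,y(i)$. These compact sets are pairwise disjoint.

Let $\rho_y$ be the measure on $K_y$ obtained by choosing the remaining digits by fair coin tosses. It gives a half-open dyadic cube of side $2^{-mi}$ measure at most $2^{-n(m-2)i}\le(2^{-mi})^d$. Hence each $\rho_y$, and also $\mu=\int\rho_y\,d\lambda(y)$, vanishes on the $\iH^d$-null sets.

Let $S\subset2^\om$ be a Bernstein set, and suppose that $E$ is an envelope of $\bigcup_{y\in S}K_y$. If $y\notin S$, then the definition, applied to $B=E\setminus K_y$, shows that all subsets of $E\cap K_y$ are $\iH^d$-measurable. By Theorem \ref{t:ac} they are all $\rho_y$-measurable. As $\rho_y$ has no atoms, $E$ is $\rho_y$-null.

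By Theorem \ref{t:ac} again, there are Borel sets $B_0\subset E\subset B_1$ with $\mu(B_0)=\mu(B_1)$. The Borel function $y\mapsto\rho_y(B_0)$ vanishes outside $S$, hence almost everywhere. Similarly $\rho_y(B_1)=1$ on $S$, hence almost everywhere. So $\mu(B_0)=0$ and $\mu(B_1)=1$, a contradiction.
\end{proof}

\section{Further results}

W. Sierpi\'nski \cite{Si} constructed in $ZFC$ a non-measurable planar set meeting each line in at most two points. So Lebesgue measurability cannot be tested on lines. Under \CC\ it can be tested on smooth graphs, which strengthens the theorem of Ros{\l}anowski and Shelah quoted in the Introduction.

\begin{theorem}\label{t:smooth}
Assume \CC, let $n,m\ge1$ and $F\colon\RR^n\times\RR^m\to\RR$. If $x\mapsto F(x,g(x))$ is Lebesgue measurable for every $C^\infty$ map $g\colon\RR^n\to\RR^m$, then $F$ is Lebesgue measurable.
\end{theorem}

\begin{proof}
Let $\mathcal A$ be the family of sets $A\subset\RR^{n+m}$ such that $\{x:(x,g(x))\in A\}$ is measurable for every $C^\infty$ map $g$. It is a translation invariant $\sigma$-algebra containing the Borel sets and the sets $\{F>a\}$. Suppose that some $A\in\mathcal A$ is not Lebesgue measurable.

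There is a Borel set $B$ of positive measure each of whose Borel subsets of positive measure meets both $A$ and its complement. Countably many translates $B+z_i$ cover almost all of $\RR^{n+m}$. Replacing $A$ by
\[
\bigcup_i\Big(\big((A\cap B)+z_i\big)\setminus\bigcup_{l<i}(B+z_l)\Big),
\]
we may assume that $A$ and its complement meet every Borel set of positive measure.

For $j\in\om$ write $k=k_{2j}$ and $\eta=\eta_{2j}$. Let $\iQ_j$ be a partition of $[0,1)^n$ into congruent cubes of volume at most $\eta/(2k^2)$. Choose $C^\infty$ functions $\varphi_Q$ supported in the interiors of the cubes $Q\in\iQ_j$, so that $G_j=\bigcup_Q\{\varphi_Q=1\}$ has measure at least $1-\eta/(2k)$. Next choose negative powers of two $w_0>w_1>\cdots$ so small that $\sum_{Q\in\iQ_j}\varphi_Qa_Q$ has $C^j$-norm at most $2^{-j}$ whenever all $a_Q$ lie in $[0,w_j)^m$.

We build a tree and smooth maps $g_u$, starting from $g_\emptyset=0$. The successors $v$ of a node $u$ of length $j$ correspond to the choices of vectors
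\[
a_Q\in(w_{j+1}\mathbb Z)^m\cap[0,w_j)^m\qquad(Q\in\iQ_j),
\]
and $g_v=g_u+\sum_Q\varphi_Qa_Q$. Let $\mu_u$ be the distribution of $(x,g_u(x)+y)$, where $x\in[0,1)^n$ and $y\in[0,w_j)^m$ are independent and uniformly distributed. These measures are absolutely continuous and are supported in a single compact box.

Let $\pi$ be uniform on the successors of $u$. The vectors $a_Q$ are then independent. Adding an independent uniform element of $[0,w_{j+1})^m$ to $a_Q$ gives a uniform element of $[0,w_j)^m$. Hence $\sum_v\pi(v)\mu_v^k$ and $\mu_u^k$ have the same restriction to the set of $k$-tuples whose $\RR^n$-coordinates lie in $G_j$ and in distinct cubes of $\iQ_j$. That set has measure at least $1-\eta$, so the successors form a $2j$-sampler.

Along a branch $b$ the maps $g_{b\rest j}$ converge in every $C^l$-norm to a smooth map $g_b$, and the measures converge weakly to the distribution of $(x,g_b(x))$. Thus we have a cascade. By \CC\ there is a $b$ such that $\{x:(x,g_b(x))\in A\}$ and its complement both have full outer measure in $[0,1)^n$. This contradicts $A\in\mathcal A$.
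\end{proof}

Theorem \ref{t:ac} also shows that Hausdorff measures can detect universal measurability.

\begin{corollary}
Assume \CC. A subset of a complete separable metric space is universally measurable if and only if it is $\iH^h$-measurable for every doubling gauge $h$.
\end{corollary}

\begin{proof}
A universally measurable set is measurable for the restriction of $\iH^h$ to each Borel set of finite measure, so it is $\iH^h$-measurable.

For the converse it is enough to consider an atomless measure $\mu$ with compact support. The bounded function $r\mapsto\sup\{\mu(B):B\text{ Borel},\ \diam B\le r\}$ tends to $0$ as $r\to0$, so it lies below a concave gauge $h$. Then $h$ is doubling and $\mu\le\iH^h$ on Borel sets, so Theorem \ref{t:ac} applies.
\end{proof}

\section{Open problems}

Our model satisfies $\mathfrak c=\om_2$.

\begin{problem}
Is the conclusion of Corollary \ref{c:st} consistent with $\mathfrak c>\om_2$?
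\end{problem}

In both Claim \ref{c:CH} and Corollary \ref{c:main} all dimensions behave alike.

\begin{problem}
Let $0<s<t<n$. Is it consistent that every $\iH^t$-measurable subset of $\RR^n$ is Lebesgue measurable, while some $\iH^s$-measurable subset is not?
\end{problem}

The doubling condition entered the proof of Theorem \ref{t:ac} through the covering arguments.

\begin{problem}
Is it consistent that the conclusion of Theorem \ref{t:ac} holds for all gauges?
\end{problem}

\end{document}
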